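# Cyclic words are a complete conjugacy invariant of the path signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diehl, Preiß and Reizenstein showed that the conjugation invariants of the iterated-integrals signature are the cyclic sums of words. We prove that these invariants are complete. Two weakly geometric rough paths have the same conjugation invariants if and only if a cyclic shift of one is tree-like equivalent to a cyclic shift of the other. This answers the main open question of their paper. We also show that the invariants through level $3N$ determine the conjugacy class at level $N$, and that $3N$ is optimal. We determine all loop invariants, count them, and prove the five conjectures of that paper. As an application, we classify the rough paths with entire logarithmic signature. This extends the recent solution of the modified Lyons–Sidorova conjecture from bounded variation to arbitrary roughness.

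## 1. Introduction

### Notation

Let $E=\mathbb R^d$, with basis of letters $x_1,\dots,x_d$. Let $T=\bigoplus T_k$ be the tensor algebra and $L=\bigoplus L_k\subset T$ the free Lie algebra, with completions $\hat T$ and $\hat L$. We call $k$ the *level*. Put $G=\exp\hat L$, and let $G_N$ be its truncation at level $N$.

Words are orthonormal for the pairing $\langle\,,\rangle$. For $f\in T$ and $g\in G$ we write $f(g)=\langle g,f\rangle$. Juxtaposition denotes concatenation. A dot denotes the shuffle product, so $(f\cdot f')(g)=f(g)f'(g)$.

For a word $w$ of level $k$, let $\operatorname{rot}w$ be the sum of its $k$ rotations, with $\operatorname{rot}1=0$. Put
$$C_+=\operatorname{im}\operatorname{rot},\qquad C=\mathbb R\oplus C_+ .$$
For $u\in\hat T$, let $|u|$ be the restriction of $\langle u,\cdot\rangle$ to $C$. Equivalently, $|u|$ is the image of $u$ in the space of cyclic words.

Paths are defined on $[0,1]$ and considered up to translation. A *$p$-rough path*, $p\ge1$, is always weakly geometric. For $p=1$ it is a continuous path of bounded variation. We write $X_{s,t}\in G$ for the signature of $X$ over $[s,t]$.

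The *cyclic shift* of $X$ at time $s$ follows $X$ over $[s,1]$ and then over $[0,s]$. Its signature is $X_{s,1}X_{0,s}$. For a *loop*, meaning a path with zero increment, this is a change of starting point.

Let $\mathcal I\subset T$ be the algebra of *loop invariants*: those $f$ whose value on a loop does not depend on the starting point. It contains $C$. It also contains the shuffle ideal $S$ generated by the letters, whose elements vanish on loops.

### Previous results

Diehl, Preiß and Reizenstein [DPR, Theorem 2.11] proved that $C$ is exactly the algebra of conjugation invariants. They described $\mathcal I$ by linear equations, computed dimensions at low levels, and made five conjectures. As their "maybe most important open question" they asked to what extent the loop invariants determine a loop.

Alekseev, Kawazumi, Kuno and Naef [AKKN, §3.2] proved that $|e^a|=|e^b|$ implies conjugacy in $G$ in two cases: when $a$ has a nonzero linear term, and when $a$ is a symplectic form in $L_2$. Their conjugating element is a formal series, which need not come from a path.

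Lyons and Sidorova [LS] asked which paths have an *entire* logarithmic signature $a=\sum a_k$, meaning that $\sum\|a_k\|r^k<\infty$ for all $r$. Boedihardjo, Geng and Wang [BGW] stated the conjecture in a form that allows for conjugation. For rough paths they obtained necessary conditions, and suggested exponentials of Lie polynomials as the model case.

Boguslavskaya [B, Theorem 1.1] settled the bounded variation case: the signature must be conjugate to that of a segment. Her proof in effect contains the case of Theorem A below in which $X$ has bounded variation and $Y$ is a segment.

### New results

**Theorem A (completeness).** Let $X,Y$ be $p$-rough paths in $\mathbb R^d$ with signatures $g,h$. The following are equivalent.

1. All conjugation invariants agree, that is, $|g|=|h|$.
2. $h=kgk^{-1}$, where $k$ is the signature of a $p$-rough path.
3. $X_{s,1}X_{0,s}=Y_{t,1}Y_{0,t}$ for some $s,t\in[0,1]$. That is, a cyclic shift of $X$ is tree-like equivalent to a cyclic shift of $Y$.

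If $X$ and $Y$ are loops, these conditions hold if and only if all loop invariants agree.

**Theorem B (sharp finite-level version).** Let $g,h\in G$. If $|g|=|h|$ through level $3N$, then the images of $g$ and $h$ in $G_N$ are conjugate. If $|g|=|h|$ at all levels, then $g$ and $h$ are conjugate in $G$.

For all $d\ge2$ and $N\ge2$, the level $3N$ cannot be replaced by $3N-1$, even for piecewise linear loops.

Let $\mathrm{Alt}_n\subset T_n$ be the space of alternating tensors, that is, of $n$-dimensional signed volumes.

**Theorem C (all loop invariants).** For every $d$,
$$\mathcal I=(S+C)\oplus\bigoplus_{k\ge1}\mathrm{Alt}_{2k},\qquad 
C\cap S=\Big(\sum_i x_i\cdot C\Big)\oplus\bigoplus_{k\ge1}\mathrm{Alt}_{2k+1}.$$
Let $\nu_n=\frac1n\sum_{r\mid n}\varphi(r)d^{n/r}$ be the number of necklaces of length $n$, with $\nu_0=1$ and $\nu_n=0$ for $n<0$. Then
$$\dim(\mathcal I_n/S_n)=\sum_{j=0}^d(-1)^j\binom dj\nu_{n-j}+(-1)^n\Big\lfloor\frac n2\Big\rfloor\binom dn .$$

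Section 5 also proves Conjectures 3.12, 3.15, 3.16, 4.5 and 4.16 of [DPR].

**Theorem D (entire logarithms).** The logarithmic signature of a $p$-rough path $X$ in $\mathbb R^d$ is entire if and only if
$$X_{0,1}=X_{0,s}\,e^b\,X_{0,s}^{-1}$$
for some $s\in[0,1]$ and some Lie polynomial $b\in L_{\le p}:=\bigoplus_{k\le p}L_k$. The polynomial $b$ is unique.

The case $p=1$ is Boguslavskaya's theorem. To my knowledge, Theorems A–D are new apart from the special cases credited above. All four rest on the identity in the next section.

## 2. The shift identity

We use two standard facts [R], [FV, Theorem 7.28].

* Every element of $G_N$ is the truncated signature of a piecewise linear path (Chow's theorem).
* Through $f\mapsto(a\mapsto f(e^a))$, the shuffle algebra $A=(T,\cdot)$ is the polynomial ring in the coordinates of $a\in\hat L$ with respect to a homogeneous basis of $L$.

Thus $A$ is bigraded by level and by polynomial *degree*. The degree $n$ component of $f$ satisfies
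$$f^{[n]}(e^a)=\langle a^n,f\rangle/n!.$$
Scaling $a$ commutes with conjugation, so $f\in C$ implies $f^{[n]}\in C$. As in [AKKN, Theorem 3.2], it follows that
$$|e^a|=|e^b|\text{ through level }M\iff |a^n|=|b^n|\text{ through level }M\text{ for all }n. \tag{1}$$

Let $\operatorname{ad}:\hat T\to\operatorname{End}\hat T$ be the continuous algebra homomorphism with $\operatorname{ad}(x_j)=[x_j,\cdot]$. For $a\in\hat L$ we have $\operatorname{ad}(a)=[a,\cdot]$. Hence $\operatorname{ad}(k)$ is conjugation by $k$ when $k\in G$.

For a word $w$, let $D_w:A\to A$ be the transpose of $\operatorname{ad}(w)$, and put $D_j=D_{x_j}$. Then
$$(D_jf)(g)=\tfrac{d}{dt}\big|_{t=0}\,f(e^{tx_j}ge^{-tx_j}).$$
So $D_j$ is a derivation of $A$ that kills $C$ and preserves degree. If $w$ has level $k$, then $D_w$ is a product of $k$ such derivations.

Define $\rho_i:A\to C_+$ by $\rho_i(f)=\operatorname{rot}(x_if)$. The images of the $\rho_i$ span $C_+$.

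**Lemma 1.**

(a) Let $X$ have bounded variation and signature $g$, and put $g_t=X_{t,1}X_{0,t}$. Then
$$\rho_i(f)(g)=\int_0^1 f(g_t)\,dX^i_t .$$

(b) For $c\in C$ and $f\in A$ we have $\rho_i(c\cdot f)=c\cdot\rho_i(f)$.

(c) Let $a=\sum_i x_ia^{(i)}$ be a real or complex Lie series. Then
$$\rho_i(f)(e^a)=\big\langle\operatorname{ad}(a^{(i)})e^a,f\big\rangle=\sum_w\langle a,x_iw\rangle\,(D_wf)(e^a).$$
In particular, $\rho_i$ raises both level and degree by one.

Part (a) is the signature form of the familiar first-variation formula for a Wilson loop.

*Proof.* (a) For a word $w$ we have $\operatorname{rot}(x_iw)=\sum_{w=uv}vx_iu$. By Fubini's theorem,
$$\langle g,vx_iu\rangle=\int_0^1\langle X_{0,t},v\rangle\langle X_{t,1},u\rangle\,dX_t^i .$$
Sum over the factorizations $w=uv$.

(b) Each $g_t$ is conjugate to $g$, so $c(g_t)=c(g)$. Apply (a) and Chow's theorem.

(c) First let $g=e^a$ be as in (a), and write $g=1+\sum x_ig^{(i)}$. We have $g_t=\operatorname{ad}(X_{t,1})g$ and $\int X_{t,1}\,dX^i_t=g^{(i)}$. Therefore
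$$\int_0^1 g_t\,dX_t^i=\operatorname{ad}(g^{(i)})g .$$
Now $g^{(i)}=a^{(i)}(1+a/2!+a^2/3!+\cdots)$ and $\operatorname{ad}(a)g=0$. So the right side equals $\operatorname{ad}(a^{(i)})g$.

For fixed $f$, the claimed identity is polynomial in finitely many coordinates of $a$. By Chow's theorem it holds for all real $a$, and hence for all complex $a$. ∎

The transpose $\partial_i$ of $\rho_i$ is the cyclic derivative of [RSS]. The series $\partial_iu$ depends only on $|u|$. If $u$ has no constant term, then
$$|u|=0\iff \operatorname{rot}u=0\iff\partial_iu=0\text{ for all }i.$$
Replacing $a$ by $ta$ in (c) and comparing powers of $t$ gives
$$\partial_i(a^n)=n\operatorname{ad}(a^{(i)})(a^{n-1}). \tag{2}$$

## 3. Proof of Theorem B

**Lemma 2.** Work over $\mathbb R$ or $\mathbb C$, and let $0\ne a\in L_m$.

(i) $|a^l|\neq0$ for every $l\ge2$.

(ii) If $b\in L_m$ satisfies $|b^2|=|a^2|$ and $|b^3|=|a^3|$, then $b=a$.

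(iii) Let $k>m$, $c\in L_k$ and $n=\lceil k/m\rceil$. If $|ca^n|=0$, then $c=[u,a]$ for some $u\in L_{k-m}$.

*Proof.* We first construct a basis of $T$ adapted to $a$. By triangularity of the Lyndon basis [R, Theorem 5.1], the lexicographically smallest word $w$ occurring in $a$ is a Lyndon word. No nonempty proper prefix of a Lyndon word is also a suffix. So distinct occurrences of $w$ in a word never overlap.

Every word therefore factors uniquely as $u_0wu_1\cdots wu_r$, where the possibly empty words $u_j$ have no factor $w$. This word is the smallest one occurring in $u_0au_1\cdots au_r$. Hence the latter products form a basis of $T$.

We call these products *normal words*. We regard them as the words in $x_1,\dots,x_d$ and one extra symbol $a$ that have no factor $w$.

Write $\sum a'\otimes a''$ for the sum, with coefficients, over all cuts of the words of $a$ into two nonempty words. Both $a'$ and $a''$ are shorter than $w$.

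(i) Sorting the rotations by the position of the cut gives
$$\operatorname{rot}(a^l)=l\,a^l+l\sum a''a^{l-1}a' .$$
Each $a''a^{l-1}a'$ is a normal word different from $a^l$. So the sum is nonzero.

(ii) By (i) and (2), there is an $i$ with
$$v:=\tfrac12\partial_i(a^2)=\operatorname{ad}(a^{(i)})a\ne0.$$
Let $\Delta$ be the coproduct for which the letters are primitive. It intertwines $\operatorname{ad}(x_j)$ with $\operatorname{ad}(x_j)\otimes1+1\otimes\operatorname{ad}(x_j)$, and
$$\Delta(a^2)=a^2\otimes1+2a\otimes a+1\otimes a^2.$$
By (2), the component of $\Delta(\frac13\partial_i(a^3))$ in $T_m\otimes T_{2m-1}$ is $2a\otimes v$. Indeed, only $2a\otimes a$ contributes, and all $m-1$ commutators must act on the second factor.

The same computation for $b$ gives $2b\otimes v$, with the same $v$. Hence $a=b$.

(iii) Note that $n\ge2$. We first show that any $c\in T_k$ with $|ca^n|=0$ lies in $[T,a]$.

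Since $|[u,a]a^n|=0$ for all $u$, we may change $c$ modulo $[T,a]$. Moving initial symbols $a$ to the end, we may assume that
$$c=\lambda a^{k/m}+\sum_v\lambda_v\,va^{j(v)} .$$
Here $v$ runs over nonempty normal words that begin and end with a letter $x_i$. The exponent $j(v)$ is determined by the level, and the first term is absent unless $m\mid k$. Since $k\le nm$, each $va^{j(v)}$ contains at most $n-1$ symbols $a$.

Fix $v$ and consider the normal word
$$W=a^{n-1}\,v\,a^{j(v)+1}.$$
It begins and ends with $a$. After deleting its first and last symbols, it has no $n$ consecutive symbols $a$. We compute its coefficient in $\operatorname{rot}(ca^n)$ according to the position of the cut.

* Cuts between factors give $a^rca^{n-r}$ for $0\le r\le n$. These are already expanded in normal words, and they contribute exactly $\lambda_v$.
* Cuts inside $c$ give terms $c''a^nc'$, with $c'$ and $c''$ of positive level. Expanding $c'$ and $c''$ gives normal words with $a^n$ strictly in the interior. These contribute nothing.
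* Cuts inside a factor $a$ give $a''a^rca^{n-1-r}a'$ for $0\le r\le n-1$. If $r\ge1$, every normal word in the expansion begins with $a''$, hence with a letter $x_i$. If $r=0$, then $n-1-r\ge1$, and every normal word in the expansion ends with $a'$. These contribute nothing.

Thus every $\lambda_v$ vanishes. Then $\lambda=0$ by (i).

The original $c$ therefore equals $[u,a]$ with $u\in T_{k-m}$. The Poincaré–Birkhoff–Witt projection $T\cong\bigoplus_r\operatorname{Sym}^rL\to L$ commutes with $\operatorname{ad}(a)$ and fixes $c\in L_k$. Applying it, we may take $u\in L_{k-m}$. ∎

Applying (1) and Lemma 2(i) to the lowest term of $\log g$ shows that
$$g\neq1\ \Longrightarrow\ \rho_i(f)(g)\ne0\text{ for some }i\text{ and some word }f. \tag{3}$$

**Proof of Theorem B.** We correct one level at a time. Write $g=e^a$ and $h=e^b$. If $a$ and $b$ both vanish through level $N$, there is nothing to prove.

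Otherwise let $m\le N$ be the lowest level at which one of them is nonzero, say $a_m\neq0$. By (1), at levels $2m$ and $3m$,
$$|a_m^2|=|b_m^2|,\qquad |a_m^3|=|b_m^3|.$$
Lemma 2(ii) gives $a_m=b_m$.

Suppose that, after conjugation, $b$ agrees with $a$ below level $k$, where $m<k\le N$. Put $c=b_k-a_k$ and $n=\lceil k/m\rceil$. The component of $|b^{n+1}|-|a^{n+1}|$ at level $k+nm$ is $(n+1)|ca_m^n|$. It vanishes by (1), because
$$k+nm\le2k+m-1<3N.$$
Lemma 2(iii) gives $c=[u,a_m]$ with $u\in L_{k-m}$. Then $e^{-u}be^{u}$ agrees with $a$ through level $k$. This proves the first assertion.

If $|g|=|h|$ at all levels, the procedure continues indefinitely. The levels of the elements $u$ tend to infinity, so the product of the conjugating elements converges in $G$.

For sharpness, take $0\ne a\in L_N$ with $N\ge2$. Then $|a|=0$, so $|e^a|=|e^{-a}|$ through level $3N-1$. But $e^a$ and $e^{-a}$ are distinct central elements of $G_N$, so they are not conjugate. By Chow's theorem, both are realized through level $3N$ by piecewise linear loops. ∎

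## 4. Proof of Theorem A

We use the following facts about a $p$-rough path $X$.

* **Extension** [L], [FV, Chapter 9]. The map $(s,t)\mapsto X_{s,t}\in G$ is the unique multiplicative extension of $X$ with finite $p$-variation at each level. It is continuous, and its level $k$ component has norm at most $K^k/\Gamma(1+k/p)$ for some constant $K$.
* **Approximation** [FV, Chapters 8–9]. For $q>p$ close to $p$, there are Lipschitz paths $X^n$ with bounded $q$-variation rough path norms such that $X^n_{s,t}\to X_{s,t}$ uniformly at each level.
* **Davie's estimate** [FV, Lemma 10.7]. Fix an integer $r>q$ and a state space. Suppose $dz=\sum V_j(z)\,d\gamma^j$, with $\gamma$ Lipschitz. Then $\|z_1-z_0\|$ is bounded in terms of the $C^r_b$ norms of the $V_j$ and the $q$-variation rough path norm of $\gamma$.
* **Uniqueness** [HL], [BGLY]. Two $p$-rough paths have the same signature if and only if they are tree-like equivalent. We need this only for the second formulation of condition 3.

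Put $g=X_{0,1}$ and $g_t=X_{t,1}X_{0,t}$. Let $\pi_N$ denote truncation to $T_{\le N}$. The set
$$K_N(X)=\{\pi_Ng_t:0\le t\le1\}$$
is compact. For a polynomial $P$ on $T_{\le N}$, let $\tilde P\in A$ be the function $P\circ\pi_N$ on $G$.

**Lemma 3.** For each $N$ and $i$ there is a distribution $\Lambda$ on the vector space $T_{\le N}$, supported in $K_N(X)$, such that
$$\Lambda(P)=\rho_i(\tilde P)(g)\qquad\text{for every polynomial }P.$$

*Proof.* Take approximations $X^n$ as above and put $y^n_t=\pi_N(X^n_{t,1}X^n_{0,t})$. Then $y_t^n\to\pi_Ng_t$ uniformly. In the truncated algebra,
$$dy^n=\sum_j[y^n,x_j]\,dX^{n,j}.$$
For smooth $F$ define
$$\Lambda_n(F)=\int_0^1F(y^n_t)\,dX^{n,i}_t .$$

Choose a smooth cutoff $\theta$, supported in a closed cube $Q$ and equal to $1$ on a ball containing all the $y^n_t$. The pair $\big(y^n_t,\int_0^tF(y^n)\,dX^{n,i}\big)$ solves the equation driven by $X^n$ with vector fields
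$$V_j(y,z)=\theta(y)\big([y,x_j],\ \delta_{ij}F(y)\big).$$
Apply Davie's estimate when $\|F\|_{C^r(Q)}\le1$, and then use linearity in $F$. This gives
$$|\Lambda_n(F)|\le K'\|F\|_{C^r(Q)},$$
with $K'$ independent of $n$ and $F$.

By Lemma 1(a), $\Lambda_n(P)\to\rho_i(\tilde P)(g)$ for polynomials $P$. Every smooth function is a $C^r(Q)$-limit of polynomials. Hence $\Lambda_n(F)$ converges for every smooth $F$, and the limit $\Lambda$ is a distribution.

If $F$ vanishes near $K_N(X)$, then $\Lambda_n(F)=0$ for large $n$. This proves the claim about the support. ∎

**Proof of Theorem A.** If condition 3 holds, then condition 2 holds with $k=Y_{0,t}X_{0,s}^{-1}$. Condition 2 implies condition 1 because the elements of $C$ are conjugation invariant.

Assume condition 1. If $g=h=1$, take $s=t=0$. Otherwise we may assume $g\ne1$. By (3), there are an index $i$ and a word $f$ with $\rho_i(f)(g)\neq0$.

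Let $N$ be at least the level of $f$. Let $\Lambda^X$ and $\Lambda^Y$ be the distributions of Lemma 3. Since $\rho_i$ takes values in $C$, they agree on all polynomials. They have compact support, so they are equal. They are nonzero by the choice of $f$.

Their common support is thus a nonempty subset of $K_N(X)\cap K_N(Y)$. Consequently the compact sets
$$\{(s,t)\in[0,1]^2:\ \pi_N(X_{s,1}X_{0,s})=\pi_N(Y_{t,1}Y_{0,t})\}$$
are nonempty. They decrease with $N$, so they have a common point. This is condition 3.

Finally, suppose $X$ and $Y$ are loops. Equality of loop invariants implies condition 1, since $C\subset\mathcal I$. Conversely, loop invariants are conjugation invariant on elements of $G$ with zero increment [DPR, Proposition 3.3]. So condition 2 implies that they agree. ∎

## 5. The structure of loop invariants

### Proof of Theorem C

**Step 1: an exact sequence of modules.** Define
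$$\delta f=\sum_iD_if\otimes x_i,\qquad \rho(f\otimes x_i)=\rho_i(f).$$
For $n\ge1$, identify $T_{n-1}\otimes E$ with $T_n$ by concatenation. Let $\sigma$ move the first letter of a word to the end. At level $n$,
$$\delta=\sigma-1,\qquad\rho=1+\sigma+\dots+\sigma^{n-1}.$$
Since $\sigma^n=1$, the sequence
$$0\to C\to A\xrightarrow{\ \delta\ }A\otimes E\xrightarrow{\ \rho\ }C_+\to0 \tag{4}$$
is exact.

As a sequence of vector spaces, (4) is classical; compare [V]. We use that it is also $C$-linear for the shuffle product. This holds for $\rho$ by Lemma 1(b), and for $\delta$ because the $D_i$ are derivations killing $C$.

Let $R\subset C$ be the polynomial ring generated by the letters under the shuffle product. The letters are among the polynomial generators of $A$. Hence $A$ and $A\otimes E$ are free $R$-modules.

For a graded $R$-module $M$, put
$$\bar M=M\big/\textstyle\sum_ix_i\cdot M,\qquad H_j(M)=\operatorname{Tor}^R_j(M,\mathbb R).$$
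The Koszul resolution shows that $H_j=0$ for $j>d$. It also gives $H_j(\mathbb R)=\bigwedge^jE$, concentrated at level $j$.

We have $\bar A=A/S$. By [DPR, Lemma 3.5 and Theorem 3.10], $f$ is a loop invariant if and only if $D_if\in S$ for all $i$. Thus $\mathcal I/S$ is the kernel of the induced map $\bar A\to\bar A\otimes E$.

**Step 2: the two quotients.** Split (4) into two short exact sequences at $M=\operatorname{im}\delta$. Their long exact sequences give
$$0\to H_1(M)\to\bar C\to\bar A\to\bar M\to0,\qquad 
0\to H_1(C_+)\to\bar M\to\bar A\otimes E .$$
For $j\ge1$ they also give $H_j(C)\cong H_{j+1}(M)$ and $H_j(M)\cong H_{j+1}(C_+)$. Therefore
$$\frac{\mathcal I}{S+C}\cong H_1(C_+),\qquad
\frac{C\cap S}{\sum_i x_i\cdot C}\cong H_2(C_+),\qquad
H_j(C)\cong H_{j+2}(C_+)\quad(j\ge1). \tag{5}$$

Now consider $0\to C_+\to C\to\mathbb R\to0$. The map $C\to\mathbb R$ factors through the free module $A$, so it induces zero on $H_j$ for $j\ge1$. For these $j$ we obtain exact sequences
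$$0\to{\textstyle\bigwedge^{j+1}}E\to H_j(C_+)\to H_{j+2}(C_+)\to0 .$$
Descending induction on $j$ gives isomorphisms of graded vector spaces
$$H_j(C_+)\cong{\textstyle\bigwedge^{j+1}E\oplus\bigwedge^{j+3}E\oplus\bigwedge^{j+5}E}\oplus\cdots\qquad(j\ge1). \tag{6}$$
So the two quotients in (5) have the graded dimensions claimed in the theorem.

**Step 3: explicit complements.** Let $\omega:T\to\bigwedge E$ be the canonical projection. Its kernel at level $n$ is $\mathrm{Alt}_n^\perp$. We have $\omega\sigma=(-1)^{n-1}\omega$ on $T_n$. For $f\in T_{n-1}$,
$$\omega(x_i\cdot f)=\varepsilon_n\,x_i\wedge\omega(f),\qquad
\varepsilon_n=\sum_{r=0}^{n-1}(-1)^r .$$
It follows that $\omega$ kills $S_n+C_n$ for even $n\ge2$. Hence it also kills $\sum_i x_i\cdot C_{n-1}$ for odd $n\ge3$. Since $\omega$ is injective on $\mathrm{Alt}_n$, both sums in the theorem are direct.

Let $n$ be odd. Then $\sigma$ fixes $\mathrm{Alt}_n$, so $\mathrm{Alt}_n\subset C$. For $v_1,\dots,v_n\in E$,
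$$\sum_{\tau}\operatorname{sgn}(\tau)\,v_{\tau(1)}\cdot(v_{\tau(2)}\cdots v_{\tau(n)})
=\varepsilon_n\sum_\tau\operatorname{sgn}(\tau)\,v_{\tau(1)}v_{\tau(2)}\cdots v_{\tau(n)} .$$
Here $\varepsilon_n=1$, so $\mathrm{Alt}_n\subset S$ as well.

Let $n\ge2$ be even. Then $\delta(\mathrm{Alt}_n)\subset\mathrm{Alt}_{n-1}\otimes E\subset S\otimes E$, so $\mathrm{Alt}_n\subset\mathcal I$. Together with (5) and (6), these inclusions prove both decompositions.

**Step 4: dimensions.** We have $\dim C_n=\nu_n$. Taking the Euler characteristic of the Koszul complex of $C$ gives
$$e_n:=\sum_j(-1)^j\binom dj\nu_{n-j}=\dim\bar C_n+\sum_{j\ge1}(-1)^j\dim H_j(C)_n .$$
By (5),
$$\begin{aligned}\dim(\mathcal I_n/S_n)&=\dim\bar C_n-\dim H_2(C_+)_n+\dim H_1(C_+)_n\\
&=e_n-\sum_{j\ge1}(-1)^j\dim H_j(C_+)_n .\end{aligned}$$
By (6), only the positive indices $j=n-1,n-3,\dots$ contribute. There are $\lfloor n/2\rfloor$ of them, and each adds $(-1)^n\binom dn$. ∎

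For $(d,n)=(4,4),(5,5),(6,6)$, the formula gives $19+2=21$, $128-2=126$ and $2266+3=2269$. These values agree with the tables in [DPR].

### The five conjectures

Write $\alpha_{ij}=x_ix_j-x_jx_i$ for the areas, and put $V=S^\perp$.

An element $f$ is a *right-closure invariant* if $f(ge^z)=f(g)$ for all $z\in E$ and all $g\in G$ with zero increment. These invariants form a shuffle subalgebra containing the areas. The right-closure operator $\operatorname{rcl}$ is the graded projection onto this subalgebra with kernel $S$ [DPR, Proposition 4.2, Corollary 4.8, Lemma 4.9].

**Corollary 4.** The following statements hold. The numbers refer to [DPR].

(a) *(Conjecture 3.12.)* $\mathcal I$ is the sum of $S$ and the shuffle algebra generated by $C$ and the areas.

(b) *(Conjecture 3.15, extended to all $d$.)* $[T,E]\cap V=[V,E]\oplus\bigoplus_{k\ge1}\mathrm{Alt}_{2k}$. For $d=2,3$, the last sum is the span of the areas.

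(c) *(Conjecture 3.16.)* For $d=2$, $C\cap S=\sum_i x_i\cdot C$. For $d=3$, one must add exactly the line spanned by the signed volume.

(d) *(Conjecture 4.16.)* A shuffle product of areas $\alpha_{i_1i_2},\dots,\alpha_{i_{2k-1}i_{2k}}$ lies in $\operatorname{rcl}(C_+)$ if and only if two of its indices coincide. Moreover, $\alpha_{ij}\cdot\operatorname{rcl}(C_+)\subset\operatorname{rcl}(C_+)$.

(e) *(Conjecture 4.5.)* For every $d$, the only right-closure invariant in $C_+$ is $0$.

*Proof.* By Theorem C and Step 3, every loop invariant of odd level lies in $S+C$. One of positive even level lies in $S+C$ exactly when $\omega$ kills it.

The signed number of $(2,2k)$-shuffles is
$$\sum_{1\le r<s\le2k+2}(-1)^{r+s+1}=k+1.$$
Hence
$$\omega(\alpha_{ij}\cdot f)=2(k+1)\,x_i\wedge x_j\wedge\omega(f)\qquad(f\in T_{2k}). \tag{7}$$
In particular, $\omega$ sends the product in (d) to $2^kk!\,x_{i_1}\wedge\dots\wedge x_{i_{2k}}$.

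(a) Products of $k$ areas are loop invariants, and their images span $\bigwedge^{2k}E$. So they span $\mathcal I_{2k}$ modulo $S+C$.

(b) We have $\mathcal I^\perp=[V,E]$ and $(S+C)^\perp=V\cap[T,E]$. The first decomposition in Theorem C is orthogonal by Step 3. Take orthogonal complements.

(c) This is the second decomposition in Theorem C.

(d) A right-closure invariant lies in $\operatorname{rcl}(C_+)$ exactly when it lies in $S+C_+$. Both assertions now follow from the criterion at the start of the proof and (7).

(e) Let $f\in C_+$ be a right-closure invariant of level at most $N$. Let $G_N'$ be the subgroup of elements with zero increment. It is the commutator subgroup of $G_N$.

As in the planar argument of [DPR, Proposition 4.4], for $g\in G'_N$ and $y,z\in E$,
$$f(g)=f(ge^y)=f(e^{-z}ge^ye^z)=f(e^{-z}ge^ye^ze^{-y})=f(ge^ye^ze^{-y}e^{-z}).$$
Consider the subgroup
$$H=\{k\in G_N':f(gk)=f(g)\text{ for all }g\in G_N'\}.$$
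It is normal in $G_N$ because $f\in C$. It contains the commutators of the elements $e^y$, which generate $G_N$. Thus $G_N/H$ is abelian, and $H=G'_N$.

So $f=f(1)=0$ on $G_N'$. By closure invariance, $f=0$ on all of $G_N$. ∎

## 6. Proof of Theorem D

The first lemma adapts the spectral-growth argument of [B] from $p=1$ to general $p$.

**Lemma 5.** Suppose the logarithmic signature $a$ of a $p$-rough path is entire. Then, for every $n$, $|a^n|$ vanishes at all levels greater than $np$.

*Proof.* Substitute complex $l\times l$ matrices $zM_1,\dots,zM_d$ for the letters. Then
$$F(z)=\sum_k z^ka_k(M)$$
is entire, with $F(0)=0$. Comparing Taylor series shows that $e^{F(z)}$ is the same evaluation of the signature. The factorial bound of Section 4 gives
$$\|e^{F(z)}\|\le e^{K(1+|z|^p)}$$
for some $K>0$.

Fix $r\ge1$ and put $\mu=K(1+(2r)^p)+1$. For $|z|<2r$, every eigenvalue $\lambda$ of $F(z)$ satisfies $\operatorname{Re}\lambda<\mu$. So
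$$B(z)=F(z)(2\mu-F(z))^{-1}$$
is holomorphic there, vanishes at $0$, and has spectrum in the unit disc.

The function $\operatorname{tr}B(z)^j$ is bounded by $l$ and vanishes to order at least $j$ at $0$. By the Schwarz lemma, its modulus is at most $l\,2^{-j}$ for $|z|\le r$. This holds for all $j$, so $B(z)$ has spectral radius at most $1/2$ there. Thus $|\lambda|\le\frac12|2\mu-\lambda|$, and hence $|\lambda|\le2\mu$.

It follows that $\operatorname{tr}F(z)^n=O(|z|^{np})$ as $z\to\infty$. By Cauchy's estimates, its Taylor coefficients of order $k>np$ vanish.

Given a word $w=x_{i_1}\cdots x_{i_k}$, take $M_i=\sum_{j:\,i_j=i}E_{j,j+1}$, where the matrix units have indices modulo $k$. Then $\operatorname{tr}u(M)=\langle u,\operatorname{rot}w\rangle$ for all $u\in T_k$. So $\langle a^n,\operatorname{rot}w\rangle=0$ when $k>np$. ∎

For $p=1$, Lemma 5 says that $|a^n|=|a_1^n|$, so the candidate for $b$ is the increment. For general $p$ we have to construct $b$.

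**Proposition 6.** Let $p\ge1$ and $a\in\hat L$. Suppose that, for every $n$, $|a^n|$ vanishes at all levels greater than $np$. Then there is a $b\in L_{\le p}$ with $|e^b|=|e^a|$. No other Lie polynomial has these invariants.

*Proof.* If $a=0$, take $b=0$; uniqueness follows from (3). Assume $a\neq0$.

We complexify $A$ and regard it as a polynomial ring in the coordinates of $\hat L$. In this proof, products and powers of elements of $A$ are taken in that ring. Give an element of level $k$ and degree $n$ the *weight* $k-np$. In particular, a coordinate of level $k$ has weight $k-p$.

Let $\chi(c)=c(e^a)$ for $c\in C$, and put $\Lambda_i=\chi\circ\rho_i$. By hypothesis, $\chi$ kills all bihomogeneous invariants of positive weight. By Lemma 1(c), $\rho_i$ changes weight by $1-p$. Therefore
$$\Lambda_i\text{ kills every monomial of weight greater than }p-1. \tag{8}$$

Consider the ideal
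$$J=\{f\in A:\ \Lambda_i(f\cdot h)=0\text{ for all }h\in A\text{ and all }i\}.$$
It is proper by (3). By Lemma 1(b), it contains $c-\chi(c)$ for every $c\in C$.

**Step 1.** *There is a $W\ge0$ such that the monomials of weight at least $-W$ span $A/J$.*

Let $l$ be the largest integer strictly less than $p$. The coordinates of negative weight are those of level at most $l$, and there are finitely many of them. If there are none, take $W=0$.

Otherwise consider the quadratic invariants $q_w=(\operatorname{rot}w)^{[2]}$, for words $w$ of level at most $2l$. They involve finitely many coordinates. Their weights are at most $-\epsilon$, where $\epsilon=2(p-l)>0$.

Suppose all the $q_w$ vanish at a complex Lie series. By Lemma 2(i), applied to its lowest term, the series vanishes through level $l$. Hilbert's Nullstellensatz therefore gives an integer $r$ such that each coordinate $\eta$ of negative weight satisfies
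$$\eta^r=\sum_wq_w\cdot h_w$$
for some $h_w\in A$. Taking bihomogeneous components, we may assume that each nonzero summand has the same weight as $\eta^r$. Then
$$\eta^r\equiv\sum_w\chi(q_w)\,h_w\pmod J,$$
and each term on the right has weight at least $\operatorname{wt}(\eta^r)+\epsilon$.

Let $-W$ be the weight of $\prod_\eta\eta^r$, the product being over the coordinates of negative weight. A monomial of weight less than $-W$ is divisible by some $\eta^r$. So it is congruent modulo $J$ to a combination of monomials whose weights are larger by at least $\epsilon$. Finitely many repetitions prove the claim.

**Step 2.** *The ideal $J$ has a zero in $L_{\le p}\otimes\mathbb C$.*

Let $\xi$ be a coordinate of level greater than $p$. Choose $n$ with
$$n\operatorname{wt}(\xi)-W>p-1.$$
By Step 1 and (8), $\Lambda_i(\xi^n\cdot h)=0$ for all $h$ and $i$. Hence $\xi^n\in J$.

The ideal generated by $J$ and all such $\xi$ lies in the radical of $J$, so it is proper. The quotient of $A$ by this ideal is a nonzero, finitely generated $\mathbb C$-algebra. By the Nullstellensatz, $J$ has a zero $b\in L_{\le p}\otimes\mathbb C$. Since $c-\chi(c)\in J$ for all $c\in C$, we have $|e^b|=|e^a|$.

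**Step 3.** *The polynomial $b$ is unique and real.*

Let $b'$ be a complex Lie polynomial, of level at most $m$, with $|e^{b'}|=|e^a|$. Then $\Lambda_i(f)=\rho_i(f)(e^{b'})$. By Lemma 1(c), this is a combination of derivatives of $f$ at $b'$ of order less than $m$.

Hence $(\xi-\xi(b'))^m\in J$ for every coordinate $\xi$. Evaluating at the zero $b$ of $J$ gives $b'=b$. Since $a$ is real, we may take $b'$ to be the complex conjugate of $b$. Thus $b$ is real. ∎

**Proof of Theorem D.** Suppose $\log X_{0,1}$ is entire. By Lemma 5 and Proposition 6, there is a unique $b\in L_{\le p}$ with $|e^b|=|X_{0,1}|$.

The family $Y_{s,t}=e^{(t-s)b}$ is multiplicative, and its level $k$ component is $O((t-s)^{k/p})$. By the uniqueness in the extension theorem, it is the family of signatures of a $p$-rough path $Y$. Every cyclic shift of $Y$ has signature $e^b$.

Theorem A now gives an $s$ with $X_{s,1}X_{0,s}=e^b$. Therefore
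$$X_{0,1}=X_{0,s}\,e^b\,X_{0,s}^{-1}.$$
Any such representation implies $|e^b|=|X_{0,1}|$, so $b$ is unique.

Conversely, such a representation gives $\log X_{0,1}=X_{0,s}\,b\,X_{0,s}^{-1}$. The outer factors are signatures, so they are entire by the factorial bound. A product of entire series is entire. ∎
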